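\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}

\title[Complete hypersurfaces with zero scalar curvature]{Complete hypersurfaces with zero scalar curvature in Euclidean space $\mathbb{R}^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach to every convex body in the plane a complete, properly embedded hypersurface of $\R^4$ with zero scalar curvature and nowhere vanishing Gauss--Kronecker curvature. We prove that there are no other complete hypersurfaces with these curvature properties obtained by rotating a surface about a plane that it does not meet. All of them have index one, and only discs give examples of cohomogeneity one. A more general theorem holds for the equation $\sigma_{n-1}=0$ in $\R^{n+1}$. We also find a properly embedded example diffeomorphic to $\R^3$.

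The proof uses the Newtonian potential of the support function of the body.
\end{abstract}

\maketitle

\section{Introduction}

Hypersurfaces of $\R^4$ with zero scalar curvature are in several respects the three-dimensional counterpart of minimal surfaces in $\R^3$. They are the critical points of the total mean curvature, as shown by R. Reilly \cite{Reilly}. They obey a maximum principle, due to J. Hounie and M. L. Leite \cite{HL95}, where the Gauss--Kronecker curvature does not vanish. The role of the catenoid is played by the Schwarzschild hypersurface
\[
\Big\{(y,t)\in\R^3\times\R:\ |y|=2m+\frac{t^2}{8m}\Big\},
\]
which Hounie and Leite \cite{HL99} characterized among embedded examples with two regular ends.

We write $\sigma_j$ for the $j$-th elementary symmetric function of the principal curvatures, so that the scalar curvature is $2\sigma_2$. A hypersurface $M^3\subset\R^4$ with $\sigma_2=0$ is called \emph{elliptic} if $\sigma_3\neq0$ everywhere. Without this condition every cylinder over a plane curve is a solution. Orient an elliptic $M$ so that $\sigma_3<0$, and let $A$ be its shape operator. The \emph{index} of $M$ is the supremum of the dimensions of the subspaces of $C_c^\infty(M)$ on which
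\[
Q(\varphi)=\int_M\langle(\sigma_1I-A)\nabla\varphi,\nabla\varphi\rangle+3\sigma_3\varphi^2
\]
is negative definite. If the index is zero, $M$ is \emph{stable}.

H. Alencar, M. do Carmo and M. F. Elbert \cite{ACE} conjectured that no complete elliptic hypersurface of $\R^4$ with $\sigma_2=0$ is stable. This was proved under various growth and curvature conditions by H. Alencar, W. Santos and D. Zhou \cite{ASZ}, by G. Silva Neto \cite{SN}, and by Alencar, do Carmo and Silva Neto \cite{ACS}.

In contrast with minimal surfaces, very few complete examples are available. Besides the rotational ones \cite{Leite,HL99}, there are the $O(2)\times O(2)$-invariant hypersurfaces of O. Palmas \cite{Palmas}, with higher dimensional analogues studied by J. Sato \cite{Sato}. All of these have cohomogeneity one: their symmetry groups have orbits of codimension one, and they come from ordinary differential equations. J. de Lira and M. Soret \cite{LS} constructed further examples in higher dimensions as graphs over truncated cones, but theirs are singular and incomplete. This leaves a basic existence problem, which to our knowledge has remained open: does $\R^4$ contain a complete elliptic hypersurface with zero scalar curvature that is not of cohomogeneity one?

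We show that there is an infinite dimensional family of them. Write $\R^4=\R^2\times\C$. A \emph{convex body} is a compact convex set with interior points. We call it \emph{centered} if its Steiner point is the origin.

\begin{theorem}\label{thm:main}
For every centered convex body $K\subset\R^2$ there is a positive, real analytic, strictly convex function $u_K$ on $\R^2$ such that
\[
M_K=\{(x,w)\in\R^2\times\C:\ |w|=u_K(x)\}
\]
is a complete, properly embedded, elliptic hypersurface with zero scalar curvature and index one. As $t\to\infty$, the set $\{u_K\le t\}$ stays at bounded Hausdorff distance from $(\log t)K$. Two hypersurfaces $M_K$ and $M_{K'}$ are congruent if and only if $K$ and $K'$ are, and $M_K$ has cohomogeneity one if and only if $K$ is a disc.

Conversely, let $M$ be a complete elliptic hypersurface with zero scalar curvature, obtained by rotating a connected immersed surface in $\R^2\times(0,\infty)$ about the plane $\R^2\times\{0\}$. Then $M$ is a translate of exactly one $M_K$.
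\end{theorem}

No regularity of $\partial K$ is required. The converse assumes nothing about embeddedness, properness, topology or behavior at infinity. We obtain the theorem from a more general one on hypersurfaces of $\R^{n+1}$ with $\sigma_{n-1}=0$ (see Theorem \ref{thm:general}).

The earlier complete examples were found by phase plane analysis. We work instead with the support function, for which the equation is linear. This point of view is classical. It underlies the solution of Christoffel's problem by potentials (W. Firey \cite{Firey}), the hedgehogs of R. Langevin, G. Levitt and H. Rosenberg \cite{LLR}, and the addition of minimal surfaces by H. Rosenberg and E. Toubiana \cite{RT}. The difficulty is that a solution of the linear equation usually describes a singular or incomplete hypersurface. The argument has three parts.
\begin{itemize}
\item We place the support function of $K$, as a density, on the plane $\R^2\times\{0\}$ and take a renormalized Newtonian potential. Second derivatives along the plane are then potentials of positive measures, and this rules out singular points. The logarithmic growth of the potential gives completeness (Theorem \ref{thm:potential}).
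\item For the converse, zero scalar curvature says that the height function of the profile surface is a positive solution of a Schr\"odinger equation. A theorem of D. Fischer-Colbrie and R. Schoen \cite{FCS} then forces the profile to be convex. This step is special to $\R^4$.
\item A barrier argument shows that the Legendre transform of a convex profile is defined everywhere (Lemma \ref{lem:entire}). Its blow-down is the support function of a convex body, which determines it up to a linear function (Lemma \ref{lem:blowdown}).
\end{itemize}

The same linear equation also produces an analogue of the helicoid.

\begin{theorem}\label{thm:helicoid}
For $a>0$ and $c\ne0$, the set
\[
\Big\{(x_1,x_2,w)\in\R^2\times\C:\ \operatorname{Re}\big(we^{-ix_2/c}\big)=a\cosh\frac{x_1}{a}\Big\}
\]
is a complete, properly embedded, elliptic hypersurface with zero scalar curvature. It is diffeomorphic to $\R^3$.
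\end{theorem}

\begin{remark}
For the rectangle $K=[-a,a]\times[-b,b]$ the hypersurface $M_K$ is given by
\[
|w|=a\cosh\frac{x_1}{a}+b\cosh\frac{x_2}{b}.
\]
It is the sum, in the sense of \cite{LLR,RT}, of two catenoids lying in different hyperplanes. For a disc, $M_K$ belongs to the class treated in \cite{Palmas}.
\end{remark}

\begin{remark}
We do not settle the conjecture of Alencar, do Carmo and Elbert. Our results verify it only for the rotation hypersurfaces in Theorem \ref{thm:main} and their coverings (see Section \ref{sec:question}). They also show that it cannot be reduced to the examples of cohomogeneity one.
\end{remark}

Two questions are left open by our classification.

\vskip.1cm
\noindent\textit{Question.} If the profile surface is allowed to meet the plane of rotation, are there complete elliptic examples that are not of cohomogeneity one?

\vskip.1cm
\noindent\textit{Question.} Does every complete elliptic hypersurface of $\R^4$ with zero scalar curvature admit a one-parameter group of symmetries?

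\section{Preliminary}

Let $M^n\to\R^{n+1}$ be an immersion with unit normal $\nu$, shape operator $A=d\nu$ and principal curvatures $\kappa_1,\dots,\kappa_n$. Where $\sigma_n\ne0$ we have
\begin{equation}\label{eq:radii}
\sigma_{n-1}=\sigma_n\sum_{i=1}^n\frac1{\kappa_i}.
\end{equation}
The following description by support functions is standard (see \cite{LLR}).

\begin{lemma}\label{lem:support}
Let $\mathcal D$ be a manifold and $\nu:\mathcal D\to\Sph^n$ a local diffeomorphism. Let $h$ be a smooth function on $\mathcal D\times(0,\infty)$, homogeneous of degree one in the second variable, and regard it locally as a function on $\R^{n+1}$ by means of $(q,r)\mapsto r\nu(q)$. Suppose that $X=Dh:\mathcal D\to\R^{n+1}$ is an immersion. Then $\nu$ is a unit normal of $X$ and $\sigma_n\neq0$. Moreover, $\sigma_{n-1}=0$ if and only if $h$ is harmonic.
\end{lemma}

\begin{proof}
By homogeneity, $D^2h$ annihilates $\nu$. Being symmetric, it takes values in $\nu^\perp$. Since $dX=D^2h\circ d\nu$, the vector $\nu$ is normal and $A$ is the inverse of $D^2h|_{\nu^\perp}$. Hence $\sum_i1/\kappa_i=\Delta h$ on the unit sphere, and we apply \eqref{eq:radii}.
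\end{proof}

Now write $\R^{n+1}=\R^k\times\C$ with $k=n-1$. For a function $v$ on an open set $U\subset\R^k$, put
\[
\rho_v=p\cdot Dv-v,\qquad Lv=\Delta v+\sum_{i,j}p_ip_jv_{ij}-\rho_v,
\]
and
\begin{equation}\label{eq:homog}
h(\xi,\eta)=|\eta|\,v\big(\xi/|\eta|\big),\qquad \eta\in\C\setminus\{0\},\quad \xi/|\eta|\in U.
\end{equation}
With $s=|\eta|$ and $p=\xi/s$ we have
\[
D_\xi h=Dv,\qquad h_s=-\rho_v,\qquad s\Delta_\xi h=\Delta v,\qquad sh_{ss}=\sum_{i,j}p_ip_jv_{ij}.
\]
Therefore
\begin{equation}\label{eq:dictionary}
|\eta|\,\Delta h=Lv,\qquad Dh(p,-e^{i\psi})=\big(Dv(p),\,\rho_v(p)e^{i\psi}\big).
\end{equation}

\begin{lemma}\label{lem:rotation}
Let $u$ be a positive smooth function with $D^2u>0$ on an open convex set $D\subset\R^k$, and let $v$ be its Legendre transform on $U=Du(D)$. Orient the hypersurface $\{|w|=u(x)\}$ by
\[
\nu=\frac{(Du,\,-w/|w|)}{\sqrt{1+|Du|^2}}.
\]
Then $\sigma_n<0$. Moreover, $\sigma_{n-1}=0$ if and only if $Lv=0$.
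\end{lemma}

\begin{proof}
The map $Dv$ is the inverse of $Du$, and $u\circ Dv=\rho_v$. By \eqref{eq:dictionary}, $Dh$ parametrizes the hypersurface, so the last assertion follows from Lemma \ref{lem:support}. The principal curvatures are those of the graph of $u$, which are positive, together with $-1/(u\sqrt{1+|Du|^2})$ along the circles of rotation. Thus $\sigma_n<0$.
\end{proof}

\begin{definition}
Suppose that $\sigma_{n-1}=0$ and $\sigma_n<0$. Let $T$ be the Newton tensor whose eigenvalue in the $i$-th principal direction is the $(n-2)$-th elementary symmetric function of the $\kappa_j$ with $j\neq i$. The index of $M$ is the index on $C_c^\infty(M)$ of
\[
Q(\varphi)=\int_M\langle T\nabla\varphi,\nabla\varphi\rangle+n\sigma_n\varphi^2 .
\]
\end{definition}

Up to a positive factor, $Q$ is the second variation of $\int_M\sigma_{n-2}$ (see \cite{Reilly}). For $n=3$ it is the form in the introduction. As in \cite{ACE}, it can be read off from the Gauss map.

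\begin{lemma}\label{lem:index}
In the metric $\hat g=\nu^*g_{\Sph^n}$ we have
\[
Q(\varphi)=\int_M\big(|\nabla\varphi|_{\hat g}^2-n\varphi^2\big)\,dV_{\hat g}.
\]
In particular, if $\nu$ is a diffeomorphism onto the complement of a great $(n-2)$-sphere, then $M$ has index one.
\end{lemma}

\begin{proof}
By \eqref{eq:radii}, the $i$-th eigenvalue of $T$ is
\[
\frac{\sigma_n}{\kappa_i}\sum_{j\ne i}\frac1{\kappa_j}=\frac{|\sigma_n|}{\kappa_i^2}.
\]
The formula follows, since $\hat g=\langle A\,\cdot,A\,\cdot\rangle$ and $dV_{\hat g}=|\sigma_n|\,dV$.

The Laplacian of $\Sph^n$ has exactly one eigenvalue below $n$, so in the second assertion the index is at most one. A submanifold of codimension two has zero capacity. Hence the constant $1$ is a $W^{1,2}$-limit of functions supported in its complement, and $Q$ is eventually negative on these functions.
\end{proof}

\section{Potentials, growth estimate and convex solutions}

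In this section $k\geq1$, and $\omega$ is the measure of $\Sph^{k-1}$ (so $\omega=2$ when $k=1$). We call a function $F:\R^k\to\R$ \emph{balanced} if it is Lipschitz, positively homogeneous of degree one, and
\[
\int_{\Sph^{k-1}}F(\theta)\,\theta\,d\theta=0 .
\]
The support function $F(\zeta)=\max_{x\in K}x\cdot\zeta$ of a compact convex set $K$ is balanced exactly when the Steiner point of $K$ is the origin. The Steiner point of a convex body is an interior point (see \cite{Schneider}). Thus the support function of a centered convex body is positive on $\Sph^{k-1}$.

\subsection{The potential of a support function}
For a balanced $F$ and $\eta\neq0$, define
\begin{equation}\label{eq:potential}
h_F(\xi,\eta)=\frac1\omega\int_0^\infty\left(\int_{\Sph^{k-1}}F(\theta)\left[\frac{r^k}{(|\xi-r\theta|^2+|\eta|^2)^{k/2}}-1\right]d\theta\right)dr ,
\end{equation}
and put $v_F(p)=h_F(p,1)$. We use the kernels
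\[
G(z)=\frac1\omega(1+|z|^2)^{-k/2},\qquad P(z)=\frac k\omega(1+|z|^2)^{-(k+2)/2}.
\]
The derivative of $r^k(1+r^2)^{-k/2}$ is $kr^{k-1}(1+r^2)^{-(k+2)/2}$, so $\int P=1$. Also $\int|z|P(z)\,dz<\infty$.

\begin{theorem}\label{thm:potential}
Let $F$ be balanced. Then $v=v_F$ is real analytic on $\R^k$, and
\[
Lv=0,\qquad Dv(0)=0,\qquad \rho_v=P*F .
\]
There is a constant $C$ such that
\begin{equation}\label{eq:growth}
|\rho_v-F|\le C,\qquad |v(t\theta)-F(\theta)\,t\log t|\le Ct\quad(t\ge1,\ \theta\in\Sph^{k-1}).
\end{equation}
Suppose in addition that $F$ is the support function of $K$. If $K$ has interior points, then $D^2v>0$ everywhere. Otherwise $D^2v$ is singular everywhere.
\end{theorem}

\begin{proof}
As $r\to\infty$, the bracket in \eqref{eq:potential} equals $k\,\xi\cdot\theta/r+O(r^{-2})$. This holds locally uniformly in $(\xi,\eta)$, together with all derivatives. The first term integrates to zero against $F$. So the outer integral converges in $C^\infty_{\mathrm{loc}}(\{\eta\ne0\})$, and we may differentiate under it.

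For fixed $r$ and $\theta$, the bracket is a constant plus a multiple of the Newtonian kernel of $\R^{k+2}$ with pole $(r\theta,0)$. Hence $h_F$ is harmonic. It depends on $\eta$ only through $|\eta|$, and the substitution $r\mapsto\lambda r$ shows that it is homogeneous of degree one. Thus $h_F$ and $v$ are related by \eqref{eq:homog}. It follows that $v$ is analytic, and $Lv=0$ by \eqref{eq:dictionary}.

At $\xi=0$ the $\xi$-gradient of the bracket is $\theta$ times a function of $r$ and $|\eta|$, so $Dv(0)=0$. Differentiating with respect to $s=|\eta|$ and putting $\zeta=r\theta$ gives
\[
\rho_v(p)=-\partial_sh_F(p,1)=\int_{\R^k}F(\zeta)P(p-\zeta)\,d\zeta .
\]
Therefore $|\rho_v-F|\le\operatorname{Lip}(F)\int|z|P(z)\,dz$. Consequently
\[
\frac{d}{dt}\,\frac{v(t\theta)}{t}=\frac{\rho_v(t\theta)}{t^2}=\frac{F(\theta)}t+O(t^{-2}),
\]
and integration from $t=1$ completes the proof of \eqref{eq:growth}.

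Now let $F$ be the support function of $K$, and let $e$ be a unit vector. Differentiating \eqref{eq:potential} twice gives the absolutely convergent integral
\[
v_{ee}(p)=\int_{\R^k}F(\zeta)\,G_{ee}(p-\zeta)\,d\zeta .
\]
Since $F$ is convex, its distributional derivative $\mu_e=\partial_e^2F$ is a nonnegative Radon measure. Let $\chi\geq 0$ be a smooth, compactly supported, radially nonincreasing function equal to one near the origin, and let $\chi_R(\zeta)=\chi(\zeta/R)$. Then
\[
\int F(\zeta)\,\partial_e^2\big(\chi_R(\zeta)G(p-\zeta)\big)\,d\zeta=\int\chi_R(\zeta)G(p-\zeta)\,d\mu_e(\zeta).
\]
On the left, the terms containing a derivative of $\chi_R$ contribute $O(R\cdot R^{-k-2}\cdot R^k)=O(R^{-1})$. Letting $R\to\infty$, with monotone convergence on the right, we get
\[
v_{ee}(p)=\int_{\R^k}G(p-\zeta)\,d\mu_e(\zeta).
\]
So $v_{ee}>0$ everywhere unless $\mu_e=0$, in which case $v_{ee}\equiv0$.

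If $\mu_e=0$, then $F$ is affine on each line parallel to $e$. In particular $F(e)+F(-e)=0$, so $K$ lies in a hyperplane orthogonal to $e$. Conversely, if $K$ lies in such a hyperplane, then $F(\zeta+te)=F(\zeta)+tF(e)$ and $\mu_e=0$. This proves the last two assertions.
\end{proof}

\begin{corollary}\label{cor:legendre}
Let $K\subset\R^k$ be a centered convex body with support function $F$. Then $Dv_F$ is a diffeomorphism of $\R^k$. The Legendre transform $u_K$ of $v_F$ is positive, proper and real analytic on $\R^k$. It satisfies $D^2u_K>0$ and attains its minimum at the origin. As $t\to\infty$, the Hausdorff distance between $\{u_K\le t\}$ and $(\log t)K$ is bounded.
\end{corollary}

\begin{proof}
Write $v=v_F$. We have $D^2v>0$, and $v$ grows superlinearly by \eqref{eq:growth}, because $F>0$ on the sphere. Hence $Dv$ is an analytic diffeomorphism of $\R^k$, and $u_K$ is analytic with $D^2u_K>0$. The identity $u_K\circ Dv=P*F$ shows that $u_K$ is positive and proper. Its minimum is attained at $Dv(0)=0$.

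Let $t$ be large and $\theta\in\Sph^{k-1}$. The point of $\{u_K=t\}$ with outer normal $\theta$ is $x=Dv(\lambda\theta)$, where $\lambda>0$ and $\rho_v(\lambda\theta)=t$. By \eqref{eq:growth}, $\lambda F(\theta)=t+O(1)$, and
\[
x\cdot\theta=\frac{v(\lambda\theta)+t}{\lambda}=F(\theta)\log\lambda+O(1)=F(\theta)\log t+O(1),
\]
uniformly in $\theta$. Thus the support functions of $\{u_K\le t\}$ and $(\log t)K$ differ by a bounded amount on the sphere. This is the last assertion.
\end{proof}

\subsection{Two lemmas on convex solutions}
We now prepare the converse. The first lemma says that the gradient of a convex solution cannot blow up along a boundary.

\begin{lemma}\label{lem:entire}
Let $U\subset\R^k$ be a nonempty open convex set, and let $v$ be a smooth convex solution of $Lv=0$ on $U$. Suppose that $|Dv(p)|\to\infty$ whenever $p$ tends to a point of $\partial U$. Then $U=\R^k$.
\end{lemma}

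\begin{proof}
Suppose that $p_0\in\partial U$. Choose a closed ball $\overline B_\delta(p_1)\subset U$ and set $e=p_0-p_1$. Given $p\in U$ with $|p-p_0|<\delta/2$, choose $q\in\overline B_\delta(p_1)$ with $Dv(p)\cdot(q-p_1)=\delta|Dv(p)|$. Convexity gives $(Dv(p)-Dv(q))\cdot(p-q)\ge0$. Hence $Dv(p)\cdot(p-p_1)\ge\delta|Dv(p)|-C$, with $C$ independent of $p$, and so
\begin{equation}\label{eq:blowup}
Dv(p)\cdot e\ge\tfrac\delta2|Dv(p)|-C .
\end{equation}

Let $\mathcal U=\{(\xi,\eta):\eta\ne0,\ \xi/|\eta|\in U\}$, and let $h$ be given by \eqref{eq:homog}. The function
\[
f=e\cdot D_\xi h=e\cdot Dv(\xi/|\eta|)
\]
is harmonic on $\mathcal U$. By \eqref{eq:blowup}, there is a neighborhood $\mathcal N$ of $z_0=(p_0,1)$ such that $f\ge-C$ on $\mathcal U\cap\mathcal N$ and $f\to+\infty$ at every point of $\partial\mathcal U\cap\mathcal N$.

Since $U$ is convex, there are points outside $\overline{\mathcal U}$ arbitrarily close to $z_0$. So we can choose a ball $B=B_R(z_1)$ with $z_0\in B$, $\overline B\subset\mathcal N$ and $z_1\notin\overline{\mathcal U}$. The function
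\[
\phi(z)=|z-z_1|^{-k}-R^{-k}
\]
is positive, bounded and harmonic on $\mathcal U\cap B$, and it vanishes on $\partial B$. By the minimum principle, $f+C\ge\Lambda\phi$ on $\mathcal U\cap B$ for every $\Lambda>0$. This is impossible, because $\mathcal U\cap B$ is not empty.
\end{proof}

\begin{lemma}\label{lem:blowdown}
Let $k\ge2$, and let $v$ be a smooth convex solution of $Lv=0$ on $\R^k$. Then
\[
v(p)=v_F(p)+a\cdot p,
\]
where $a\in\R^k$ and $F$ is the support function of a compact convex set with Steiner point at the origin.
\end{lemma}

\begin{proof}
Fix an orthonormal basis of $L^2(\Sph^{k-1})$ consisting of spherical harmonics. Let $Y$ be an element of degree $j$. For any smooth solution $\tilde v$ of $L\tilde v=0$ on $\R^k$, the coefficient
\[
\tilde v_Y(r)=\int_{\Sph^{k-1}}\tilde v(r\theta)Y(\theta)\,d\theta
\]
is bounded near $r=0$ and solves
\[
(1+r^2)f''+\Big(\frac{k-1}r-r\Big)f'+\Big(1-\frac{j(j+k-2)}{r^2}\Big)f=0 .
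\]
The origin is a regular singular point with exponents $j$ and $2-k-j$. Either the second exponent is negative, or both are zero and there is a logarithmic solution. So the solutions bounded near $0$ form a one-dimensional space.

For $j=1$ this space is spanned by $r$. For $j\ne1$, the function $|\zeta|Y(\zeta/|\zeta|)$ is balanced. Applying Theorem \ref{thm:potential} to it and taking the $Y$-coefficient, we find a generator $f_j$ with $f_j(r)/(r\log r)\to1$ as $r\to\infty$. Therefore there are constants $c_Y$ with
\[
v_Y=c_Yf_j\quad(j\ne1),\qquad v_Y=c_Yr\quad(j=1).
\]

Consider the convex functions $v^t(p)=v(tp)/(t\log t)$ as $t\to\infty$. They are uniformly bounded below on compact sets, since $v$ lies above its tangent plane at the origin. By the case $j=0$, their mean over any fixed sphere $\{|p|=R\}$ stays bounded. Spherical means of a convex function are nondecreasing in the radius, so the $v^t$ are bounded in $L^1_{\mathrm{loc}}$. By convexity, a subsequence converges locally uniformly to a convex function $F$.

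The $Y$-coefficient of $F$ on the sphere of radius $r$ is $c_Yr$ if $j\ne1$, and zero if $j=1$. Hence $F$ is positively homogeneous of degree one and balanced. It is thus the support function of a compact convex set with Steiner point at the origin.

For $j\ne1$, the $Y$-coefficient of $v_F$ is a multiple of $f_j$, and by \eqref{eq:growth} it equals $c_Yf_j$. So $v-v_F$ has only coefficients of degree one, and each is a multiple of $r$. This means that $v-v_F$ is linear.
\end{proof}

\section{Proof of main results}

We begin with the theorem in arbitrary dimension. Given an immersion $(x,\rho):\Sigma^k\to\R^k\times(0,\infty)$, the hypersurface \emph{obtained by rotating} $\Sigma$ is
\[
\Sigma\times\Sph^1\ni(q,e^{i\psi})\longmapsto\big(x(q),\rho(q)e^{i\psi}\big)\in\R^k\times\C .
\]
Its metric is $g_\Sigma+\rho^2d\psi^2$, which is complete if and only if $g_\Sigma$ is.

\begin{theorem}\label{thm:general}
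Let $n\ge3$ and $k=n-1$. For a centered convex body $K\subset\R^k$, let
\[
M_K=\{(x,w)\in\R^k\times\C:\ |w|=u_K(x)\},
\]
with $u_K$ as in Corollary \ref{cor:legendre}.
\begin{enumerate}
\item $M_K$ is complete and properly embedded, with $\sigma_{n-1}=0$ and $\sigma_n<0$. Its Gauss map is a diffeomorphism onto $\Sph^n\setminus(\R^k\times\{0\})$, and its index is one.
\item The isometries of $\R^{n+1}$ taking $M_K$ to $M_{K'}$ are exactly the maps $(x,w)\mapsto(Sx,S'w)$ with $S\in O(k)$, $SK=K'$ and $S'\in O(2)$. In particular, $M_K$ has cohomogeneity one if and only if $K$ is a ball.
\item Let $\Sigma$ be a complete connected hypersurface of positive sectional curvature immersed in $\R^k\times(0,\infty)$. If the hypersurface obtained by rotating $\Sigma$ has $\sigma_{n-1}=0$, then it is a translate of exactly one $M_K$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Since $u_K$ is smooth and positive on all of $\R^k$, the set $M_K$ is a closed embedded submanifold, and hence complete. The curvature assertions follow from Lemma \ref{lem:rotation} and Theorem \ref{thm:potential}. As $Du_K$ is a diffeomorphism of $\R^k$, the formula for $\nu$ in Lemma \ref{lem:rotation} gives the assertion on the Gauss map. The index is one by Lemma \ref{lem:index}.

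(2) Formula \eqref{eq:potential} commutes with $O(k)$, so $u_{SK}(Sx)=u_K(x)$. Thus the listed maps take $M_K$ to $M_{K'}$.

Conversely, the linear part of an isometry taking $M_K$ to $M_{K'}$ preserves the set of directions that are never normal. By (1) it preserves $\R^k\times\{0\}$, so the isometry has the form
\[
(x,w)\longmapsto(Sx+a,\,S'w+b).
\]
It maps the circles in which $M_K$ meets the planes $\{x\}\times\C$ to the corresponding circles of $M_{K'}$. Hence $b=0$ and $u_{K'}(Sx+a)=u_K(x)$. Both functions have their unique minimum at the origin, so $a=0$. The last assertion of Corollary \ref{cor:legendre} now gives $K'=SK$.

The symmetry group of $M_K$ has an orbit of dimension $n-1$ exactly when the symmetry group of $K$ has an orbit of dimension $k-1$ in $\R^k$. That group is then transitive on $\Sph^{k-1}$, which happens exactly when $K$ is a ball.

(3) We use Sacksteder's theorem \cite{Sacksteder}: a complete connected immersed hypersurface of dimension at least two in Euclidean space, whose sectional curvatures are nonnegative and not all zero everywhere, and positive at some point, is embedded as the boundary of a closed convex set with interior. Let $E$ be this set for $\Sigma$, and let $(\nu',\nu_\rho)$ be its outer unit normal.

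The principal curvatures of the rotated hypersurface are the positive principal curvatures $\kappa'=(\kappa_1,\dots,\kappa_k)$ of $\Sigma$, together with $\kappa_0=\nu_\rho/\rho$. The equation reads
\[
\sigma_k(\kappa')+\kappa_0\,\sigma_{k-1}(\kappa')=0 ,
\]
so $\nu_\rho<0$ everywhere. Thus $E$ has no supporting hyperplane that is vertical or bounds it from above. It follows that $\Sigma$ is the graph of a smooth positive function $u$ with $D^2u>0$ on an open convex set $D\subset\R^k$. Since $\Sigma$ is closed, $u\to\infty$ at $\partial D$, and therefore $|Du|\to\infty$ there.

By the duality theorem for convex functions of Legendre type \cite[Theorem 26.5]{Rockafellar}, the set $U=Du(D)$ is open and convex, and the Legendre transform $v$ satisfies $|Dv|\to\infty$ at $\partial U$. Lemma \ref{lem:rotation} gives $Lv=0$, and Lemma \ref{lem:entire} gives $U=\R^k$. By Lemma \ref{lem:blowdown}, $v=v_F+a\cdot p$, where $F$ is the support function of a compact convex set $K$ with Steiner point at the origin. Since $D^2v>0$, Theorem \ref{thm:potential} shows that $K$ has interior points. Hence $u(x)=u_K(x-a)$. The uniqueness of $K$ follows from (2).
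\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first part follows from Theorem \ref{thm:general}(1),(2) with $n=3$ and from Corollary \ref{cor:legendre}. Here we use that an isometry between centered bodies fixes the origin, because it preserves Steiner points.

For the converse, let $\Sigma$ be the profile surface and $K_\Sigma$ its Gauss curvature. As $\sigma_3=\kappa_0K_\Sigma$ never vanishes, $K_\Sigma$ has a fixed sign. By Theorem \ref{thm:general}(3) it suffices to exclude the case $K_\Sigma<0$.

The scalar curvature of $g_\Sigma+\rho^2d\psi^2$ is $2K_\Sigma-2\Delta_\Sigma\rho/\rho$. So the positive function $\rho$ satisfies
\[
\Delta_\Sigma\rho-K_\Sigma\rho=0 .
\]
Lift it to the universal cover $\widetilde\Sigma$, which is complete. Fischer-Colbrie and Schoen \cite[Theorem 2]{FCS} proved that this equation has no positive solution for any complete conformal metric on the unit disc. If $K_\Sigma<0$, then $\widetilde\Sigma$ is not a sphere either, so it is conformal to $\C$. But then $\rho$ is a positive, strictly superharmonic function on $\C$, which is impossible.
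\end{proof}

Theorem \ref{thm:helicoid} also has a version in every dimension.

\begin{theorem}\label{thm:helicoidgeneral}
Let $n\ge3$ and $c\neq0$. Let $v$ be a smooth convex solution of $Lv=0$ on $\R^{n-2}$ such that $Dv$ is a diffeomorphism of $\R^{n-2}$, and let $u$ be its Legendre transform. For instance, one may take $u=u_K$ for any centered convex body $K\subset\R^{n-2}$. Then
\[
N=\{(x,t,w)\in\R^{n-2}\times\R\times\C:\ \operatorname{Re}(we^{-it/c})=u(x)\}
\]
is a complete, properly embedded hypersurface diffeomorphic to $\R^n$, with $\sigma_{n-1}=0$ and $\sigma_n\ne0$. Its Gauss map is the universal covering of the complement of a great $(n-2)$-sphere.
\end{theorem}

\begin{proof}
The map $(x,t,\tau)\mapsto\big(x,t,e^{it/c}(u(x)+i\tau)\big)$ is a proper embedding of $\R^n$ with image $N$. In particular $N$ is complete.

On the universal cover of $\{(\xi,\xi_0,\eta):\eta\ne0\}\subset\R^{n-2}\times\R\times\C$, write $\eta=-se^{i\psi}$ with $s>0$ and $\psi\in\R$, and put
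\[
h=s\,v(\xi/s)+c\,\xi_0\,\psi .
\]
This function is homogeneous of degree one. The first term is harmonic by \eqref{eq:dictionary}, and the second is harmonic because $\psi$ is a harmonic function of $\eta$. At the point $(p,p_0,-e^{i\psi})$ we have
\[
Dh=\big(Dv(p),\ c\psi,\ e^{i\psi}(\rho_v(p)-icp_0)\big).
\]
Since $\rho_v=u\circ Dv$, this is the embedding above composed with the diffeomorphism
\[
(p,p_0,\psi)\longmapsto(Dv(p),\,c\psi,\,-cp_0)
\]
of $\R^n$. Lemma \ref{lem:support} gives $\sigma_{n-1}=0$ and $\sigma_n\neq0$. It also shows that the unit normal is the normalization of $(p,p_0,-e^{i\psi})$, which proves the assertion on the Gauss map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:helicoid}]
In one variable, let
\[
v_a(p)=a\big(p\operatorname{arsinh}p-\sqrt{1+p^2}\big).
\]
Then $v_a'=a\operatorname{arsinh}p$ and $\rho_{v_a}=a\sqrt{1+p^2}=(1+p^2)v_a''$. So $Lv_a=0$, and the Legendre transform of $v_a$ is $a\cosh(x/a)$. Apply Theorem \ref{thm:helicoidgeneral} with $n=3$.
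\end{proof}

\begin{remark}
The function $v_a(p_1)+v_b(p_2)$ is a convex solution of $Lv=0$ on $\R^2$. Its gradient vanishes at the origin, and its blow-down in the sense of Lemma \ref{lem:blowdown} is $a|p_1|+b|p_2|$. This gives the formula for rectangles stated in the introduction.
\end{remark}

\section{A question on stability}\label{sec:question}

We return to the question behind the conjecture in \cite{ACE}: \textit{can a complete elliptic hypersurface of $\R^4$ with zero scalar curvature be stable?}

The hypersurfaces $M_K$ have the least possible positive index. Passing to a covering can in general turn an unstable hypersurface into a stable one, so their coverings are natural candidates, as are the hypersurfaces of Theorem \ref{thm:helicoid}. None of them is stable.

\begin{theorem}
The hypersurfaces of Theorem \ref{thm:helicoid}, and all coverings of the hypersurfaces $M_K\subset\R^4$, are unstable. In particular, the conjecture of Alencar, do Carmo and Elbert holds for hypersurfaces obtained by rotating a surface about a plane that it does not meet, and for their coverings.
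\end{theorem}

\begin{proof}
In each case the Gauss map is a covering of $\Sph^3\cap\{\eta\ne0\}$. The wedge
\[
\Sph^3\cap\{\eta\ne0,\ 0<\arg\eta<3\pi/2\}
\]
is simply connected, so it lifts to the hypersurface. On the wedge, the function $|\eta|^{2/3}\sin(\tfrac23\arg\eta)$ is a positive Dirichlet eigenfunction with eigenvalue $\tfrac23\cdot\tfrac83<3$. By Lemma \ref{lem:index}, $Q$ is negative on some function compactly supported in the lift. The last assertion follows from the converse part of Theorem \ref{thm:main}.
\end{proof}

Our proof that the Gauss image is so large depends on the rotational symmetry, which makes the profile convex. We do not know how to replace this step for a general hypersurface.

\end{document}
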